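# The optimal spectral convergence rate for small resonators, and small Neumann obstacles of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardone and Khrabustovskyi proved that the spectrum of the Laplacian on a domain with resonators of size $\varepsilon$ converges with error $O(\varepsilon)$ in dimension $n\ge3$ and $O(\varepsilon|\ln\varepsilon|^{3/2})$ in dimension 2. We prove that the optimal error is $\varepsilon^{\min(n/2,2)}$. We also compute the next term for every isolated eigenvalue cluster, including clusters where resonator frequencies coincide with an eigenvalue of the domain. The proofs rest on a decoupling theorem for any number of well-separated small Neumann obstacles. The obstacles are arbitrary compact sets, and the constants depend only on the dimension.

## 1. Introduction and results

Throughout, $n\ge2$ and functions are real. We write $\mathbb B(z,s)$ for an open ball and $\mathbb B_s=\mathbb B(0,s)$. The norms of $L^2(G)$ and $H^1(G)$ are $\|\cdot\|_G$ and $\|\cdot\|_{1,G}$, with the same convention for inner products; $G$ is omitted when it is clear. The mean of $v$ over $G$ is $\langle v\rangle_G$. Put
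$$p=\min\{n/2,\,2\},\qquad \eta_\varepsilon=\begin{cases}\varepsilon^2,&n\ge3,\\ \varepsilon^2|\ln\varepsilon|,&n=2.\end{cases}$$

For unbounded nonnegative self-adjoint operators, let $\lambda_j$ denote the min–max values, and let $d_H$ be the Hausdorff distance. Set
$$\widetilde d_H(A,A')=d_H\big(\sigma((A+1)^{-1}),\,\sigma((A'+1)^{-1})\big),$$
$$\mathbf d(A,A')=\max\Big\{\widetilde d_H(A,A'),\ \sup_j\Big|\frac1{1+\lambda_j(A)}-\frac1{1+\lambda_j(A')}\Big|\Big\}.$$
The first distance is the one used in [3]. The second also compares eigenvalues index by index.

### 1.1. The resonator problem and known results

Let $\Omega\subset\mathbb R^n$ be a domain, possibly unbounded, with Dirichlet Laplacian $A_0$. Let $z_1,\dots,z_m\in\Omega$ be distinct. Let $B_k$ be bounded Lipschitz domains with connected exterior such that, for some $\rho>0$,
$$B_k\cap\mathbb B_{2\rho}=\mathbb B_{2\rho}\cap\{x_n<0\}.$$
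Let $D_k$ be bounded Lipschitz domains in the hyperplane $\{x_n=0\}$. For $0<d_{k,\varepsilon}<\varepsilon$, define the resonators, windows and walls by
$$B_{k,\varepsilon}=z_k+\varepsilon B_k,\qquad D_{k,\varepsilon}=z_k+d_{k,\varepsilon}D_k,\qquad S_{k,\varepsilon}=\partial B_{k,\varepsilon}\setminus D_{k,\varepsilon}.$$
Let $A_\varepsilon$ be the Laplacian on $\Omega\setminus\bigcup_kS_{k,\varepsilon}$, with Dirichlet conditions on $\partial\Omega$ and Neumann conditions on the walls. Assume that
$$\gamma_{k,\varepsilon}:=\frac{\operatorname{cap}D_{k,\varepsilon}}{4|B_{k,\varepsilon}|}\longrightarrow\gamma_k\in[0,\infty)\qquad(\varepsilon\to0).$$
Here the capacity is the Dirichlet energy of the capacitary potential, taken in $\mathbb R^n$ if $n\ge3$ and in $\mathbb B(z_k,1)$ if $n=2$. It is of order $d_{k,\varepsilon}^{n-2}$, respectively $1/|\ln d_{k,\varepsilon}|$, so $d_{k,\varepsilon}/\varepsilon\to0$. The limit operator is $A_*=A_0\oplus\operatorname{diag}(\gamma_1,\dots,\gamma_m)$.

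The main theorem of Cardone and Khrabustovskyi [3] states that
$$\widetilde d_H(A_\varepsilon,A_*)\le C\sum_k|\gamma_{k,\varepsilon}-\gamma_k|+C\begin{cases}\varepsilon,&n\ge3,\\ \varepsilon|\ln\varepsilon|^{3/2},&n=2.\end{cases}\tag{1}$$
To my knowledge this is the best previous estimate for the problem. Related results are the following.

- Schweizer [9] proved eigenvalue convergence for one resonator with a neck, tuned below $\lambda_1(A_0)$.
- Anné and Post [1] and Felli, Liverani and Ognibene [5] give quantitative results for general small Neumann holes. They assume a uniform extension property, which excludes resonators.
- Diao, Li, Sini and Zhai [4] treat a high-contrast analogue, assuming that the new frequency avoids the background spectrum.
- Complete small-aperture expansions, going back to Gadyl'shin, concern cavities of fixed size; see Yusaini and Zhu [11].

### 1.2. The optimal rate and the next term

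**Theorem 1.** *For small $\varepsilon$,*
$$\mathbf d(A_\varepsilon,A_*)\le\max_k|\gamma_{k,\varepsilon}-\gamma_k|+C\varepsilon^{p}.$$
*The rate is optimal: in every dimension there is an example with $m=1$, $\gamma_{1,\varepsilon}\equiv\gamma_1$ and $\widetilde d_H(A_\varepsilon,A_*)\ge c\varepsilon^p$ for some $c>0$.*

Thus the last term in (1) becomes $\varepsilon$ for $n=2$, $\varepsilon^{3/2}$ for $n=3$, and $\varepsilon^2$ for $n\ge4$.

To state the next term, let $\Sigma^\pm=\partial\mathbb B_\rho\cap\{\pm x_n>0\}$. For $n\ge3$ let $\Gamma(s)=s^{2-n}/((n-2)|\partial\mathbb B_1|)$, and define
$$a_k^-=\sup_{v\in H^1(B_k)}\frac{(\langle v\rangle_{B_k}-\langle v\rangle_{\Sigma^-})^2}{\|\nabla v\|^2_{B_k}},\qquad a_k^+=\sup_{v\in C_c^\infty(\mathbb R^n)}\frac{\langle v\rangle_{\Sigma^+}^2}{\|\nabla v\|^2_{\mathbb R^n\setminus B_k}},$$
$$\tau_k=a_k^-+a_k^+-4\Gamma(\rho)-\frac{\rho^2}{n|B_k|}.$$
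The suprema, taken over nonzero denominators, are finite by the trace, Poincaré and Sobolev inequalities. For $n=2$ put $\tau_k=-3/(2\pi)$.

**Theorem 2.** *Let $\lambda_0$ be an isolated eigenvalue of $A_*$ of finite multiplicity. Let $\psi_1,\dots,\psi_J$ be an orthonormal basis of $\ker(A_0-\lambda_0)$, where $J=0$ is allowed, and let $\mathcal K=\{k:\gamma_k=\lambda_0\}$. For small $\varepsilon$, the spectrum of $A_\varepsilon$ in a fixed small neighbourhood of $\lambda_0$ consists of $J+|\mathcal K|$ eigenvalues, counted with multiplicity. In increasing order, they differ by $o(\eta_\varepsilon)$ from the eigenvalues of*
$$M_\varepsilon=\begin{pmatrix}\lambda_0I_J&\varepsilon^{n/2}\,\Xi\\ \varepsilon^{n/2}\,\Xi^{\mathsf T}&\operatorname{diag}_{k\in\mathcal K}\big(\gamma_{k,\varepsilon}-\lambda_0^2|B_k|\tau_k\eta_\varepsilon\big)\end{pmatrix},\qquad \Xi_{ik}=-\gamma_{k,\varepsilon}|B_k|^{1/2}\psi_i(z_k).$$

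For example, let $m=1$ and $\gamma_{1,\varepsilon}\equiv\gamma$. If $\gamma\notin\sigma(A_0)$, the resonator eigenvalue is
$$\gamma-\gamma^2|B_1|\tau_1\eta_\varepsilon+o(\eta_\varepsilon).\tag{2}$$
If $n\le3$ and $\gamma$ is a simple isolated eigenvalue of $A_0$, there is a split pair
$$\gamma\pm\gamma|B_1|^{1/2}|\psi_1(z_1)|\,\varepsilon^{n/2}+O(\eta_\varepsilon).\tag{3}$$

### 1.3. Arbitrary obstacles

Now let $\Omega$ be any open set. Let $A_0$ be the Laplacian with any closed form domain $\mathcal V_0$ satisfying $H_0^1(\Omega)\subset\mathcal V_0\subset H^1(\Omega)$. Let $0<4r\le\ell$, and let $\mathbb B(z_k,\ell)\subset\Omega$ be finitely or countably many disjoint balls. Let
$$S_k\subset\overline{\mathbb B(z_k,r/2)}\quad\text{be arbitrary compact sets.}$$
Put
$$U_k=\mathbb B(z_k,r),\qquad Z_k=U_k\setminus S_k,\qquad Q_k=\{r/2<|x-z_k|<r\}.$$
Write $S,U,Z,Q$ for the unions over $k$, and set $X=\Omega\setminus S$ and $Y=\Omega\setminus\overline U$. Define
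$$\mathcal V=\{u\in H^1(X):u|_Y\in\mathcal V_0|_Y\},\qquad\mathcal W=\{u\in H^1(X):u|_Y=0\}.$$
The Dirichlet integral on $\mathcal V$ defines an operator $A$ in $L^2(X)$. It has Neumann conditions on $S$ and the original conditions on $\partial\Omega$. The Dirichlet integral on $\mathcal W$ defines $L=\bigoplus_kL_k$ in $L^2(Z)$, where $L_k$ is Neumann on $S_k$ and Dirichlet on $\partial U_k$.

**Theorem 3.** *Put $\delta(\Lambda)=(r/\ell)^{n/2}+(r\sqrt\Lambda)^p$ for $\Lambda>0$. There are $c,C>0$, depending only on $n$, with the following properties.*

*(a) Suppose $\delta(\Lambda)\le c$. Each point of $[0,\Lambda]$ in the spectrum of one of $A$ and $A_0\oplus L$ is within $C\Lambda\delta(\Lambda)$ of the spectrum of the other. Also $|\lambda_j(A)-\lambda_j(A_0\oplus L)|\le C\Lambda\delta(\Lambda)$ whenever one of these two values is at most $\Lambda$.*

*(b) $\mathbf d(A,A_0\oplus L)\le C\big((r/\ell)^{n/2}+r^p\big)$.*

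*For fixed $\ell$, the exponent $p$ in (b) is optimal in every dimension.*

No regularity, connectedness or extension property is assumed for $Z_k$, and $L_k$ need not have compact resolvent. In particular, the theorem covers necks, curved or multiple windows, and nested chambers.

The idea of comparing with the unperturbed operator plus a local mixed problem appears in Arrieta's work on exterior perturbations [2]. The Schur complement argument below is standard, and the constants $\tau_k$ are analogous to the second-order constants in small-window expansions such as [10]. What removes the geometric hypotheses is Lemma 5, where the maximum principle replaces the Poincaré inequality near the obstacle.

## 2. Proof of Theorem 3(a) and (b)

In this section constants depend only on $n$. Until §2.3 assume $\ell\le1$. Put $\theta=r/\ell$, $\delta=\delta(1)$, and
$$\beta=\begin{cases}\theta^{n/2}+r,&n\ge3,\\ \theta+r|\ln\theta|^{1/2},&n=2,\end{cases}\qquad\omega=\begin{cases}\delta,&n\ne4,\\ \theta^2+r^2|\ln\theta|^{1/2},&n=4.\end{cases}$$
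Since $r\le\theta\le1/4$, we have $\delta\le\omega\le C\beta$ and $\beta^2\le C\delta$. Write $R=(A+1)^{-1}$, $R_0=(A_0+1)^{-1}$ and $R_L=(L+1)^{-1}$.

### 2.1. Local estimates

**Lemma 4.** *For $v\in H^1(\Omega)$ and $F\in L^2(\Omega)$,*
$$\|v\|_U\le C\beta\|v\|_1,\qquad\|R_0F\|_{1,U}\le C\beta\|F\|,$$
$$\|R_0F\|_U\le C\omega\|F\|,\qquad\|R_0^2F\|_U\le C\delta\|F\|.$$

*Proof.* We work in one ball $\mathbb B_\ell$, then square and sum over the disjoint balls. Let $g\in L^2(\mathbb B_\ell)$, extended by zero. Splitting a kernel $K$ at $|x|=r$ and using the Young and Cauchy–Schwarz inequalities gives
$$\|K*g\|_{\mathbb B_r}\le\Big(\|K\|_{L^1(\mathbb B_r)}+|\mathbb B_r|^{1/2}\|K\|_{L^2(\mathbb B_{2\ell}\setminus\mathbb B_r)}\Big)\|g\|.\tag{4}$$
For $K=|x|^{1-n}$ the bracket is at most $C\beta$. For the fundamental solution $K=\Gamma(|x|)$ it is at most $C\omega$. Here, for $n=2$, we take $\Gamma(s)=\frac1{2\pi}\ln(2\ell/s)$.

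The first estimate follows from (4), the bound $|\mathbb B_r|^{1/2}|\langle v\rangle_{\mathbb B_\ell}|\le\theta^{n/2}\|v\|_{\mathbb B_\ell}$, and the inequality [6, Lemma 7.16]
$$|v(x)-\langle v\rangle_{\mathbb B_\ell}|\le C\int_{\mathbb B_\ell}|x-y|^{1-n}|\nabla v(y)|\,dy.$$

Next let $u=R_0F$ and $g=(F-u)1_{\mathbb B_\ell}$. Then $h=u-\Gamma*g$ is harmonic in $\mathbb B_\ell$, and $\|\Gamma*g\|_{1,\mathbb B_\ell}\le C\|g\|$ by Young's inequality. Since $h^2+|\nabla h|^2$ is subharmonic,
$$\|h\|_{1,\mathbb B_r}\le\theta^{n/2}\|h\|_{1,\mathbb B_\ell}\le C\theta^{n/2}\big(\|u\|_{1,\mathbb B_\ell}+\|g\|\big).$$
Together with (4) for $\Gamma$ and $\nabla\Gamma$, this gives the second and third estimates.

The fourth estimate follows from the third unless $n=4$. For $n=4$, repeat the last argument with $u=R_0^2F$. Now $g=R_0F-u$ belongs to $H^1(\mathbb B_\ell)$, so the Hölder and Sobolev inequalities give
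$$\sup_{\mathbb B_r}|\Gamma*g|\le\|\Gamma\|_{L^{4/3}(\mathbb B_{2\ell})}\|g\|_{L^4(\mathbb B_\ell)}\le C\ell\cdot\ell^{-1}\|g\|_{1,\mathbb B_\ell}.$$
Hence $\|\Gamma*g\|_{\mathbb B_r}\le Cr^2\|g\|_{1,\mathbb B_\ell}$, which suffices. ∎

There is a linear map $E:H^1(X)\to H^1(\Omega)$ with
$$Eu=u\ \text{ on }Y\cup Q,\qquad\|Eu\|_{1,U}\le C\|u\|_{1,Q}.$$
To construct it, extend $u-\langle u\rangle_{Q_k}$ from $Q_k$ to $U_k$ by a rescaled fixed extension operator, add the mean back, and use the Poincaré inequality on $Q_k$. The values of $u$ in $\mathbb B(z_k,r/2)$ are discarded.

Functions in $H^1(\Omega)$ that vanish on $Y$ lie in $H_0^1(\Omega)$. Hence $\mathcal V=E^{-1}(\mathcal V_0)$, and in particular $\mathcal V$ is closed. Lemma 4 applied to $Eu$ gives
$$\|u\|_Q\le C\beta\|u\|_{1,X}\qquad(u\in H^1(X)).\tag{5}$$
Let $\mathcal W^\perp$ be the orthogonal complement of $\mathcal W$ in $\mathcal V$ for the $H^1$ inner product.

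**Lemma 5.** *Suppose $h\in H^1(Z_k)$ and $(h,w)_{1,Z_k}=0$ for all $w\in\mathcal W$. Then*
$$|h|\le Cr^{-n/2}\|h\|_{Q_k}\ \text{ on }Z_k\cap\mathbb B(z_k,3r/4),\qquad\|h\|_{Z_k}\le C\|h\|_{Q_k}.$$

*Proof.* In $Q_k$ we have $\Delta h=h$, so $h^2$ is subharmonic there. Thus the maximum $M$ of $|h|$ on $\{5r/8\le|x-z_k|\le7r/8\}$ is at most $Cr^{-n/2}\|h\|_{Q_k}$.

Let $w=(h-M)_+$ on $Z_k\cap\mathbb B(z_k,3r/4)$ and $w=0$ elsewhere. Then $w\in\mathcal W$, and
$$0=(h,w)_1=\|\nabla w\|^2+\int(w+M)w.$$
So $w=0$. The same argument applies to $-h$, which proves the first bound. Integrating it gives the second. ∎

### 2.2. Comparison of resolvents

Both $L^2(X)\oplus L^2(U)$ and $L^2(\Omega)\oplus L^2(Z)$ are equal to $L^2(Y)\oplus L^2(U)\oplus L^2(Z)$, up to the order of the summands. On this space put
$$T=R\oplus0,\qquad T'=R_0\oplus R_L,\qquad V=T-T',\qquad\Pi=1_{[1/4,1]}(T').$$

**Proposition 6.** *We have $\|V\|\le C\omega$ and $\|\Pi V\Pi\|\le C\delta$.*

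*Proof.* Let $x=(F,g)\in L^2(\Omega)\oplus L^2(Z)$, $f=1_YF$ and $f'=1_UF$. Since $(Tx,x)=(R(f+g),f+g)$,
$$(Vx,x)=(Rf-R_0f,f)+2(Rf,g)+(Rg-R_Lg,g)-2(R_0F,f')+(R_0f',f').\tag{6}$$

*The last term.* From $\|R_0f'\|_1^2=(f',R_0f')$ and Lemma 4 we get $\|R_0f'\|_1\le C\beta\|f'\|$. Hence $\|R_0f'\|_U\le C\beta^2\|f'\|$.

*The first term.* Put $u=Rf$ and $u_0=R_0f$. For $v\in\mathcal V$ we have $(u,v)_{1,X}=(f,Ev)=(u_0,Ev)_{1,\Omega}$. Therefore
$$(u-u_0,v)_{1,X}=(u_0,Ev)_{1,U}-(u_0,v)_{1,Z}.$$
Taking $v=u-u_0$ gives
$$\|Rf-R_0f\|_{1,X}\le C\|R_0f\|_{1,U}.\tag{7}$$
Moreover $\|u\|_{1,X}^2=(f,u)$ and $(u,u_0)_{1,X}=(f,u_0)=\|u_0\|^2_{1,\Omega}$. Expanding $\|u-u_0\|_{1,X}^2$ yields
$$(Rf-R_0f,f)=\|u-u_0\|_{1,X}^2+\int_S(|\nabla u_0|^2+u_0^2)\le C\|R_0f\|_{1,U}^2\le C\beta^2\|F\|^2.\tag{8}$$

*The second term.* Since $f=0$ on $Z$, we have $u\in\mathcal W^\perp$. By Lemma 5, (5), (7) and the bound on $R_0f'$,
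$$\|Rf\|_Z\le C\big(\|u_0\|_U+\|u-u_0\|_Q\big)\le C\|R_0F\|_U+C\beta^2\|F\|.$$

*The third term.* The function $R_Lg$ is the $H^1$-orthogonal projection of $Rg$ onto $\mathcal W$. So $h=Rg-R_Lg$ lies in $\mathcal W^\perp$. By Lemma 5 and (5),
$$\|h\|_1^2=(g,h)\le C\beta\|g\|\,\|h\|_1.$$
Thus $0\le(g,h)\le C\beta^2\|g\|^2$.

The fourth term is at most $2\|R_0F\|_U\|F\|$ in modulus. Altogether,
$$|(Vx,x)|\le C\beta^2\|x\|^2+C\|R_0F\|_U\|x\|.$$
The third estimate of Lemma 4 now gives $\|V\|\le C\omega$. If $x\in\operatorname{ran}\Pi$, then $F=R_0F_1$ with $\|F_1\|\le4\|F\|$. The fourth estimate of Lemma 4 then gives $\|\Pi V\Pi\|\le C\delta$. ∎

### 2.3. Comparison of spectra

*Proof of (a).* A dilation reduces the claim to $\Lambda=1$. For small $c$ we then have $r\le1/4$, and replacing $\ell$ by $\min(\ell,1)$ at most doubles $\delta$. So Proposition 6 applies, and
$$\alpha:=\|\Pi V\Pi\|+16\|V\|^2\le C\delta.$$
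Choose $c$ so small that $\|V\|\le1/16$ and $\alpha\le1/8$.

Let $\mu\in[1/2,1]$. Since $\Pi^\perp T\Pi^\perp\le5/16$, the inverse $G=(\Pi^\perp T\Pi^\perp-\mu)^{-1}$ exists on $\operatorname{ran}\Pi^\perp$ and has norm at most 16. On $\operatorname{ran}\Pi$, the Schur complement
$$\Phi=\Pi(T-\mu)\Pi-\Pi VG\,\Pi^\perp V\Pi$$
differs from $T'-\mu$ by at most $\alpha$ in norm.

If $\mu\in\sigma(T)$, then $\Phi$ is not invertible, so $\operatorname{dist}(\mu,\sigma(T'))\le\alpha$. Conversely, if $\mu\in\sigma(T')$, take unit vectors $x_i\in\operatorname{ran}\Pi$ with $(T'-\mu)x_i\to0$. The vectors $y_i=x_i-G\,\Pi^\perp Vx_i$ satisfy $\|y_i\|\ge1$ and $(T-\mu)y_i=\Phi x_i$. Hence $\operatorname{dist}(\mu,\sigma(T))\le\alpha$.

The max–min values of $T$ and $T'$ are $s_j=(1+\lambda_j(A))^{-1}$ and $s_j'=(1+\lambda_j(A_0\oplus L))^{-1}$. The inequality
$$2|(V\Pi x,\Pi^\perp x)|\le16\|V\|^2\|\Pi x\|^2+\tfrac1{16}\|\Pi^\perp x\|^2$$
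gives $T\le(T'+\alpha)\Pi+\frac38\Pi^\perp$. Thus $s_j\le\max(s_j'+\alpha,3/8)$. If $s_j'>1/4$, trial spaces in $\operatorname{ran}\Pi$ give $s_j\ge s_j'-\alpha$. It follows that $|s_j-s_j'|\le\alpha$ whenever one of the two is at least $1/2$.

Applying the map $\mu\mapsto\mu^{-1}-1$, which is Lipschitz on $[3/8,1]$, proves (a).

*Proof of (b).* Decrease $c$ so that $Cc\le1/2$ in (a). Let $\lambda$ be a spectral point of either operator, or the smaller of their $j$th min–max values. Put $\Lambda=1+\lambda$. Since $p\le2$, we have $\delta(\Lambda)\le\Lambda\delta(1)$.

If $\delta(\Lambda)\le c$, part (a) supplies a corresponding value $\lambda'$ for the other operator with
$$\Big|\frac1{1+\lambda}-\frac1{1+\lambda'}\Big|\le\frac{2C\delta(\Lambda)}\Lambda\le2C\delta(1).$$
Otherwise $(1+\lambda)^{-1}\le\delta(1)/c$. This bounds the difference of the two max–min values. It also suffices for $\widetilde d_H$, because $0$ lies in the spectrum of both resolvents. ∎

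## 3. The local operator of a resonator

Return to the setting of §1.1. Fix a small $\ell\le1$ and a number $\kappa$ with $\overline{B_k}\cup\mathbb B_{2\rho}\subset\mathbb B_{\kappa/2}$ for all $k$. Take $r=\kappa\varepsilon$, $S_k=S_{k,\varepsilon}$ and $\mathcal V_0=H^1_0(\Omega)$. Then $A=A_\varepsilon$, and
$$\beta^2\asymp\eta_\varepsilon,\qquad\omega=o(\beta),\qquad\varepsilon^{n/2}=o(\beta).\tag{9}$$
From now on constants may depend on the geometry and on $\kappa$, unless stated otherwise.

Define $a_k^{+,\kappa}$ like $a_k^+$, but with $v\in C_c^\infty(\mathbb B_\kappa)$. The numbers $a_k^-$ and $a_k^{+,\kappa}$ are finite also for $n=2$. For $n\ge3$, let $\tau_k^\kappa$ be $\tau_k$ with $a_k^+$ replaced by $a_k^{+,\kappa}$, so that $\tau_k^\kappa\to\tau_k$ as $\kappa\to\infty$. For $n=2$ put $\tau_k^\kappa=-2/\pi$. Finally, let $e_k=|B_{k,\varepsilon}|^{-1/2}1_{B_{k,\varepsilon}}$.

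**Lemma 7.** *We have $\lambda_2(L_k)\ge c\varepsilon^{-2}$ and*
$$\lambda_1(L_k)=\gamma_{k,\varepsilon}-\gamma_k^2|B_k|\tau_k^\kappa\eta_\varepsilon+o(\eta_\varepsilon).$$
*With a suitable sign, the normalized ground state $\varphi_k$ of $L_k$ satisfies $\|\varphi_k-e_k\|=O(\varepsilon)$.*

*Proof.* Drop the index $k$, rescale by $\varepsilon^{-1}$, and put $t=d_\varepsilon/\varepsilon\to0$. Let
$$\mathcal X=H^1(B)\oplus\{v\in H^1(\mathbb B_\kappa\setminus\overline B):v|_{\partial\mathbb B_\kappa}=0\}.$$
The rescaled form domain $\mathcal X_t$ consists of those $v\in\mathcal X$ whose two traces agree on $tD$. It is a Hilbert space with norm $\|\nabla v\|$, compactly embedded in $L^2$. Since a point has zero capacity, functions vanishing near $0$ are dense in $\mathcal X$. Each such function lies in $\mathcal X_t$ for small $t$.

Write $v^\circ=v-\langle v\rangle_B1_B$. The Poincaré and Friedrichs inequalities give
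$$\|v^\circ\|\le C\|\nabla v\|\qquad(v\in\mathcal X).\tag{10}$$
By min–max, this proves the bound on $\lambda_2$.

*Step 1: the potential of the window.* Let $G_\rho$ be the Dirichlet Green function of $\mathbb B_\rho$. We use the classical fact [7] that the reciprocal capacity of $t\overline D$ relative to $\mathbb B_\rho$ is
$$I=\min_\nu\iint G_\rho\,d\nu\,d\nu,$$
where $\nu$ runs over probability measures on $t\overline D$. For the minimizer $\nu$, the potential $P=\int G_\rho(\cdot,y)\,d\nu(y)$ lies in $H_0^1(\mathbb B_\rho)$, equals $I$ on $tD$, and satisfies $\|\nabla P\|^2=I$. It is even in $x_n$. Extend it by zero.

The number $\varepsilon^{n-2}/\operatorname{cap}D_\varepsilon$ is the same minimum with the Green function of $\mathbb R^n$ if $n\ge3$, or of $\mathbb B_{1/\varepsilon}$ if $n=2$. Comparing the kernels uniformly on $t\overline D\times t\overline D$ gives
$$I=\frac{\varepsilon^{n-2}}{\operatorname{cap}D_\varepsilon}-\begin{cases}\Gamma(\rho)+o(1),&n\ge3,\\ \frac1{2\pi}|\ln\varepsilon|+O(1),&n=2.\end{cases}\tag{11}$$
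The inward normal derivative $w_t$ of $P$ on $\partial\mathbb B_\rho$ is the $\nu$-average of the Poisson kernel. It is even in $x_n$, has integral 1, and converges uniformly to $|\partial\mathbb B_\rho|^{-1}$. Also
$$\int P=\int\frac{\rho^2-|y|^2}{2n}\,d\nu(y)\longrightarrow\frac{\rho^2}{2n}.$$

*Step 2: the quantity $\mathcal R=\sup_{v\in\mathcal X_t}\langle v\rangle_B^2/\|\nabla v\|^2$.* Let $q=4I-2P$ in $B$ and $q=2P$ outside $B$. Then $q\in\mathcal X_t$ and $\|\nabla q\|^2=4I$.

For $v\in\mathcal X_t$, the function $\tilde v(x)=v(x',-|x_n|)-v(x',|x_n|)$ lies in $H^1(\mathbb B_\rho)$ and has zero trace on $tD$. Since $D$ is Lipschitz, $\tilde v$ is an $H^1$-limit of functions vanishing near $t\overline D$ (see [8, Theorem 3.29] for the corresponding density of traces). Green's formula therefore gives $(\nabla P,\nabla\tilde v)=-\int_{\partial\mathbb B_\rho}w_t\tilde v$. By symmetry this reads
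$$(\nabla q,\nabla v)=2\int_{\Sigma^-}w_tv-2\int_{\Sigma^+}w_tv.$$
Thus $\langle v\rangle_B=(\nabla q,\nabla v)+\Psi_t(v)$ on $\mathcal X_t$, where
$$\Psi_t(v)=\langle v\rangle_B-2\int_{\Sigma^-}w_tv+2\int_{\Sigma^+}w_tv.$$
Taking squared dual norms, we obtain
$$\mathcal R=4I+2\Psi_t(q)+\|\Psi_t\|^2_{\mathcal X_t^*}.$$
Here $\Psi_t(q)=-|B|^{-1}\int P\to-\rho^2/(2n|B|)$.

Put $\Psi_0(v)=\langle v\rangle_B-\langle v\rangle_{\Sigma^-}+\langle v\rangle_{\Sigma^+}$. Both $\Psi_t$ and $\Psi_0$ vanish on $1_B$. So (10) and the trace inequality give $|\Psi_t(v)-\Psi_0(v)|\le o(1)\|\nabla v\|$ uniformly on $\mathcal X$. By the density of functions vanishing near $0$,
$$\|\Psi_t\|^2_{\mathcal X_t^*}\longrightarrow\sup_{v\in\mathcal X}\frac{\Psi_0(v)^2}{\|\nabla v\|^2}=a^-+a^{+,\kappa}.$$
Combining these facts with (11), we get in every dimension
$$\varepsilon^2|B|\mathcal R=\gamma_\varepsilon^{-1}+|B|\tau^\kappa\eta_\varepsilon+o(\eta_\varepsilon).\tag{12}$$

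*Step 3: the ground state.* Let $u$ be the rescaled ground state with $\|\nabla u\|=1$, and let $\hat\lambda=\varepsilon^2\lambda_1(L_k)$. Since $\|v\|^2=|B|\langle v\rangle_B^2+\|v^\circ\|^2$,
$$|B|\mathcal R\le\hat\lambda^{-1}=\|u\|^2\le|B|\mathcal R+\|u^\circ\|^2.\tag{13}$$
By (12), $\hat\lambda=O(\varepsilon^2)$. By (10), $\|u^\circ\|/\|u\|=O(\varepsilon)$, which proves the claim about $\varphi_k$.

The functions $u^\circ$ are bounded in $\mathcal X$ and have mean zero on $B$. For fixed $v\in\mathcal X$ vanishing near $0$,
$$(\nabla u^\circ,\nabla v)=\hat\lambda(u,v)=O(\hat\lambda^{1/2})\to0.$$
So every weak limit point of $u^\circ$ is zero, and Rellich's theorem gives $\|u^\circ\|\to0$. Now (12) and (13) yield
$$\lambda_1(L_k)^{-1}=\gamma_\varepsilon^{-1}+|B|\tau^\kappa\eta_\varepsilon+o(\eta_\varepsilon).$$
Taking reciprocals and using $\gamma_\varepsilon\to\gamma<\infty$ completes the proof. ∎

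**Proof of the estimate in Theorem 1.** By Lemma 7,
$$\Big\|R_L-\sum_k(1+\gamma_k)^{-1}(\cdot,\varphi_k)\varphi_k\Big\|\le\max_k|\gamma_{k,\varepsilon}-\gamma_k|+C\eta_\varepsilon.$$
Spectra and max–min values of bounded self-adjoint operators move by at most the norm of a perturbation. Hence the same quantity bounds $\mathbf d(A_0\oplus L,A_*)$. Theorem 3(b) gives $\mathbf d(A_\varepsilon,A_0\oplus L)\le C\varepsilon^p$. Since $\eta_\varepsilon\le C\varepsilon^p$, the estimate follows. ∎

## 4. Proof of Theorem 2

Put $\mu_0=(1+\lambda_0)^{-1}$ and $\mu_k=(1+\lambda_1(L_k))^{-1}$ for $k\in\mathcal K$.

**Step 1: reduction to a matrix.** By Lemma 7, the spectral subspace of $T'$ near $\mu_0$ has the orthonormal basis
$$(\psi_i,0)\quad(1\le i\le J),\qquad(0,\varphi_k)\quad(k\in\mathcal K).$$
The rest of $\sigma(T')$ stays a fixed distance from $\mu_0$. Let $\mathcal P'$ be the projection onto this subspace, and $\mathcal P$ the corresponding spectral projection of $T$. Proposition 6 and the Riesz formula give $\|\mathcal P-\mathcal P'\|=O(\omega)$. In particular, the ranks agree.

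For a unit vector $x\in\operatorname{ran}\mathcal P'$ we have $\|(1-\mathcal P)x\|=O(\omega)$. Since $\mathcal P$ commutes with $T$,
$$\|\mathcal Px\|^2=1+O(\omega^2),\qquad(T\mathcal Px,\mathcal Px)=(Tx,x)+O(\omega^2).$$
Let $N$ be the matrix of $\mathcal P'T\mathcal P'$ in the above basis. By min–max, the eigenvalues of $T$ near $\mu_0$ equal those of $N$ up to $O(\omega^2)=o(\eta_\varepsilon)$. We now compute $N$, using indices $i,j$ for the $\psi$'s and $k,l$ for the $\varphi$'s.

**Step 2: the entries $N_{ij}$.** Let $\psi\in\ker(A_0-\lambda_0)$ be normalized, and put $f=1_Y\psi$, $f'=1_U\psi$. Interior regularity gives $\|\psi\|_{1,U}=O(\varepsilon^{n/2})$. Also
$$\|R_0f-\mu_0\psi\|_1=\|R_0f'\|_1\le\|f'\|=O(\varepsilon^{n/2}).$$
Thus $\|R_0f\|_{1,U}=O(\varepsilon^{n/2})$. By (6), (8) and polarization,
$$N_{ij}=\mu_0\delta_{ij}+O(\varepsilon^n).$$
By (7) we also have
$$\|Rf-\mu_0\psi\|_{1,X}=O(\varepsilon^{n/2}).\tag{14}$$

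**Step 3: the entries $N_{ik}$.** Fix $k$ and write $\bar v=\langle v\rangle_{\partial U_k}$. The Poincaré and trace inequalities on $Q_k$, with scaling, give
$$\|v-\bar v\|_{Q_k}\le Cr\|\nabla v\|_{Q_k},\qquad r^{n/2}|\bar v|\le C\big(\|v\|_{Q_k}+r\|\nabla v\|_{Q_k}\big).\tag{15}$$
Let $\zeta=(L_k+1)^{-1}1$. Then $\bar\zeta=0$ and $\|\zeta\|_1\le Cr^{n/2}$, so $\|\zeta\|_{Q_k}\le Cr^{n/2+1}$. The function $1-\zeta$ satisfies the hypothesis of Lemma 5. By Lemma 7,
$$b_k:=(1-\zeta,\varphi_k)=(1-\mu_k)\int\varphi_k=\frac{\gamma_{k,\varepsilon}}{1+\gamma_{k,\varepsilon}}|B_k|^{1/2}\varepsilon^{n/2}+O(\varepsilon^{n/2+1}).$$
For $v\in\mathcal W^\perp$, apply Lemma 5 to $v-\bar v(1-\zeta)$ and use (15). This gives
$$|(v,\varphi_k)-b_k\bar v|\le C\varepsilon\|v\|_{1,Q_k}.\tag{16}$$

Now take $v=R(1_Y\psi_i)\in\mathcal W^\perp$, so that $N_{ik}=(v,\varphi_k)$. By (14), $\|v\|_{1,Q_k}=O(\varepsilon^{n/2})$. Applying (15) and (5) to $v-\mu_0\psi_i$, and using (14) and the smoothness of $\psi_i$, we get
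$$\varepsilon^{n/2}|\bar v-\mu_0\psi_i(z_k)|=O(\beta\varepsilon^{n/2}).$$
By (16) and (9),
$$N_{ik}=\mu_0\frac{\gamma_{k,\varepsilon}}{1+\gamma_{k,\varepsilon}}|B_k|^{1/2}\psi_i(z_k)\,\varepsilon^{n/2}+o(\eta_\varepsilon).$$

**Step 4: the entries $N_{kl}$ with $k\ne l$.** Put $h_k=R\varphi_k-\mu_k\varphi_k\in\mathcal W^\perp$. Then $N_{kl}=\mu_k\delta_{kl}+(h_k,\varphi_l)$, and $\|h_k\|\le\|V\|\le C\omega$.

Let $l\ne k$, and fix $\chi\in C_c^\infty(\mathbb B(z_l,\ell))$ equal to 1 near $z_l$. Since $\varphi_k$ vanishes on the support of $\chi$, we have $(h_k,\chi^2h_k)_1=0$. Hence $\|\chi h_k\|_1=\|h_k\nabla\chi\|=O(\omega)$. Lemma 5 and (5) give
$$|N_{kl}|\le\|h_k\|_{Z_l}\le C\|\chi h_k\|_{Q_l}=O(\beta\omega)=o(\eta_\varepsilon).$$

**Step 5: the entries $N_{kk}$.** The function $h_k$ represents the functional $v\mapsto(v,\varphi_k)$ on $\mathcal W^\perp$. So $\|h_k\|_1$ is the norm of this functional, and by Lemma 7
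$$N_{kk}=\mu_k+\|h_k\|_1^2=\frac1{1+\gamma_{k,\varepsilon}}+\mu_0^2\lambda_0^2|B_k|\tau_k^\kappa\eta_\varepsilon+\|h_k\|_1^2+o(\eta_\varepsilon).$$

*Case $n\ge3$.* For $v\in\mathcal W^\perp$, the two bounds of Lemma 5 give
$$|(v,\varphi_k)|\le|(v,e_k)|+O(\varepsilon)\|v\|_{Z_k}\le\big(C|B_k|^{1/2}\kappa^{-n/2}+O(\varepsilon)\big)\|v\|_{Q_k},$$
where $C$ depends only on $n$. Using (5) and $\beta=\kappa\varepsilon(1+o(1))$, we obtain
$$\limsup_{\varepsilon\to0}\varepsilon^{-2}\|h_k\|_1^2\le C|B_k|\kappa^{2-n},$$
again with $C$ depending only on $n$.

*Case $n=2$.* The functional $v\mapsto\bar v$ has norm $(|\ln\varepsilon|/2\pi)^{1/2}+O(1)$ on $\mathcal V$. For the upper bound, integration along radii gives
$$|\bar v-\langle v\rangle_{\partial\mathbb B(z_k,\ell)}|\le\Big(\frac{\ln(\ell/r)}{2\pi}\Big)^{1/2}\|\nabla v\|,$$
and the mean over the fixed circle is $O(\|v\|_1)$. For the lower bound, test with $v=\big(\ln(\ell/\max\{|x-z_k|,r\})\big)_+$.

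This functional vanishes on $\mathcal W$, so it has the same norm on $\mathcal W^\perp$. By (16),
$$\|h_k\|_1^2=\frac{1}{2\pi}\mu_0^2\lambda_0^2|B_k|\eta_\varepsilon+o(\eta_\varepsilon).$$
Note that $\tau_k^\kappa+\frac1{2\pi}=-\frac3{2\pi}=\tau_k$.

**Step 6: conclusion.** Expand $(1+M_\varepsilon)^{-1}$ to first order in the off-diagonal blocks of $M_\varepsilon$. The remainder is $O(\varepsilon^n)=o(\eta_\varepsilon)$. Up to $o(\eta_\varepsilon)$, the entries with indices $ij$, $ik$ and $kl$ are respectively
$$\mu_0\delta_{ij},\qquad\mu_0\frac{\gamma_{k,\varepsilon}}{1+\gamma_{k,\varepsilon}}|B_k|^{1/2}\psi_i(z_k)\varepsilon^{n/2},\qquad\Big(\frac1{1+\gamma_{k,\varepsilon}}+\mu_0^2\lambda_0^2|B_k|\tau_k\eta_\varepsilon\Big)\delta_{kl}.$$
Let $\Delta_\varepsilon$ be the largest difference between the ordered eigenvalues of $(A_\varepsilon+1)^{-1}$ near $\mu_0$ and those of $(1+M_\varepsilon)^{-1}$. For $n=2$, Steps 1–5 give $\Delta_\varepsilon=o(\eta_\varepsilon)$. For $n\ge3$ they give
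$$\limsup_{\varepsilon\to0}\frac{\Delta_\varepsilon}{\eta_\varepsilon}\le C\Big(\kappa^{2-n}+\max_k|\tau_k^\kappa-\tau_k|\Big),$$
with $C$ independent of $\kappa$. The left side does not depend on $\kappa$, so letting $\kappa\to\infty$ shows that it is zero. Applying $\mu\mapsto\mu^{-1}-1$ proves Theorem 2. ∎

## 5. Optimality in Theorems 1 and 3

Take $\Omega$ bounded, $m=1$, and $D_1$ a ball in $\{x_n=0\}$ centred at $0$. The capacity of the window is continuous in its size and tends to zero with it. So for any $\gamma>0$ we can choose $d_{1,\varepsilon}$ with $\gamma_{1,\varepsilon}=\gamma$ for all small $\varepsilon$.

**Dimensions 2 and 3.** Take $\gamma=\lambda_1(A_0)$. This eigenvalue is simple and $\psi_1(z_1)\ne0$. Since $\eta_\varepsilon=o(\varepsilon^{n/2})$, formula (3) gives eigenvalues of $A_\varepsilon$ at distance of exact order $\varepsilon^{n/2}$ from $\gamma$.

Near $\gamma$, the spectrum of $A_*$ is $\{\gamma\}$. By Lemma 7, the spectrum of $A_0\oplus L$ near $\gamma$ lies within $O(\eta_\varepsilon)$ of $\gamma$. Hence both $\widetilde d_H(A_\varepsilon,A_*)$ and $\widetilde d_H(A_\varepsilon,A_0\oplus L)$ are at least $c\varepsilon^{n/2}$.

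**Dimensions $n\ge4$.** Take $0<\gamma<\lambda_1(A_0)$, $\rho=1/2$, and $B_1=(-1,1)^{n-1}\times(-H,0)$ with $H>1$. The test function $v=x_n$ gives
$$a_1^-\ge\frac{(H-1)^2}{2^{n+1}H}.$$
Since $a_1^+\ge0$, we have $\tau_1>0$ for large $H$. Formula (2) then gives $\widetilde d_H(A_\varepsilon,A_*)\ge c\varepsilon^2$.

By Lemma 7, the same eigenvalue differs from $\lambda_1(L_1)$ by
$$\gamma^2|B_1|\,(a_1^+-a_1^{+,\kappa})\,\varepsilon^2+o(\varepsilon^2).$$
It remains to check that $a_1^+>a_1^{+,\kappa}$. Let $\xi\in H^1(\mathbb B_\kappa\setminus\overline{B_1})$, vanishing on $\partial\mathbb B_\kappa$, attain $a_1^{+,\kappa}$, with $\langle\xi\rangle_{\Sigma^+}>0$. Extend it by zero outside $\mathbb B_\kappa$. Let $\chi\in C_c^\infty(\mathbb R^n)$ equal 1 on $\mathbb B_\kappa$. Replacing $\xi$ by $\xi+s\chi$ increases the mean over $\Sigma^+$ by $s$ and the energy by only $O(s^2)$. For small $s>0$ the quotient therefore increases strictly.

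Thus $\widetilde d_H(A_\varepsilon,A_0\oplus L)\ge c\varepsilon^2$. Since $r=\kappa\varepsilon$ with $\kappa$ and $\ell$ fixed, this completes the proofs of Theorems 1 and 3. ∎

## References

1. C. Anné and O. Post, *Wildly perturbed manifolds: norm resolvent and spectral convergence*, J. Spectr. Theory 11 (2021); arXiv:1802.01124.
2. J. M. Arrieta, *Neumann eigenvalue problems on exterior perturbations of the domain*, J. Differential Equations 118 (1995), 54–103.
3. G. Cardone and A. Khrabustovskyi, *Spectrum of the Laplacian on a domain perturbed by small resonators*, SIAM J. Math. Anal. 55 (2023), 3677–3712; arXiv:2203.01971.
4. H. Diao, L. Li, M. Sini and Q. Zhai, *Eigenvalue asymptotics in high-contrast media*, arXiv:2608.30721.
5. V. Felli, L. Liverani and R. Ognibene, *Quantitative spectral stability for the Neumann Laplacian in domains with small holes*, arXiv:2311.05999.
6. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
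7. N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.
8. W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.
9. B. Schweizer, *The low-frequency spectrum of small Helmholtz resonators*, Proc. R. Soc. A 471 (2015), 20140339.
10. M. J. Ward and J. B. Keller, *Strong localized perturbations of eigenvalue problems*, SIAM J. Appl. Math. 53 (1993), 770–798.
11. A. Yusaini and X. Zhu, *Helmholtz resonators: degeneration, regularity and expansions*, arXiv:2612.16116.
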